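# Knot Floer complexes of closed 3-braids and the Floer homology of their surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Vafaee proved that a 3-braid knot with an L-space surgery is a twisted torus knot. We determine the full knot Floer complex of every 3-braid knot. From it we obtain a closed formula for the dimension of $\widehat{HF}$ of every nonzero surgery on every such knot. The L-space classification is the case in which this dimension is minimal. We also classify the almost L-space knots of braid index at most three, and find the stable equivalence class of every 3-braid knot.

## 1. Introduction

All Floer homology has coefficients in $\mathbb F=\mathbb Z/2$. In $B_3$, with $\sigma_i$ a positive crossing, put
$$x=\sigma_1,\qquad y=\sigma_2^{-1},\qquad \Omega=(\sigma_1\sigma_2)^3 .$$
For a positive word $w$ in $x,y$, let $K(k,w)$ be the closure of $\Omega^kw$. Let $p$ and $q$ be the numbers of letters $x$ and $y$ in $w$. Let $\theta$ be the trace of $w$ under
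$$x\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
If $K(k,w)$ is a knot, then $p,q\ge1$ and $p\equiv q \pmod 2$.

By Murasugi's normal form [Mu], every 3-braid knot is a torus knot $T_{3,N}$ or some $K(k,w)$. The mirror of $K(k,w)$ is $K(-k,\bar w)$, where $\bar w$ is $w$ with its two letters interchanged. The complexes of torus knots are known, so it suffices to treat $K(k,w)$ with $k\ge0$.

### Previous results

Lee and Vafaee [LV] showed that only twisted $(3,N)$ torus knots can be 3-braid knots with L-space surgeries. Vafaee [Va] had shown that the positively twisted positive ones are L-space knots.

The knot Floer complex is known for $|k|\le1$, because these knots are quasi-alternating [Ba, MO, Pe]. It is also known for special families, such as L-space knots [OS3] and certain $(1,1)$-knots [GMM]. For general closed 3-braids, the best results I know are the following.

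- Ni [Ni] computed $\widehat{HFK}$ in the top Alexander grading.
- Chen [Ch] computed it in the second-to-top grading.
- Truöl [Tr] computed $\Upsilon_K(1)$, sharpening a bound of Feller and Krcatovich [FK].

### New results

**Theorem 1.** *Let $K=K(k,w)$ be a knot with $k\ge0$. Put $G=\theta-p+q-3$, and define $\nu$ and $D$ by the table.*

| | $\nu$ | $D$ |
|---|---|---|
| $k=0$ | $p-q-\operatorname{sgn}(p-q)$ | $G/2+\max(0,q-p-2)$ |
| $k=1$ | $p-q+4-\operatorname{sgn}(p-q+4)$ | $G/2+\max(0,q-p-6)$ |
| $k\ge2$ | $6k+p-q-3$ | $G/2+\max(0,q-p-6)$ |

*Then for all coprime $u\neq0$ and $v>0$,*
$$\dim\widehat{HF}\big(S^3_{u/v}(K)\big)=|u-v\nu|+v(\nu+D).$$

Theorem 1 follows from a computation of the full complex $CFK(K)$ over $\mathbb F[U,V]$, which is equivalent to $CFK^\infty(K)$. The complexes $X_{k,n}$ and the rank four *squares* in the next statement are written out in Section 2.

**Theorem 2.** *Let $K=K(k,w)$ be a knot with $k\ge1$, and put $n=(p-q)/2+2$. Then*
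$$CFK(K)\simeq X_{k,n}\oplus(s\text{ squares}),\qquad s=\frac{\theta+1-2|n|}{4}.$$
*All the squares lie in $\delta$-grading $2k+(p-q)/2$. Their Alexander gradings are given by (8) below and do not depend on $k$. In particular, $\dim\widehat{HFK}(K)=\theta+4k-2$.*

Both theorems are new for general $w$ and $k\geq2$, where $\widehat{HFK}$ occupies $k$ diagonals. The cases $k\le1$ are included to make the answer complete.

For any knot $K$, let $D(K)=\dim\widehat{HF}(S^3_N(K))-N$ for large $N$. This agrees with $D$ in Theorem 1. A knot has a positive L-space surgery exactly when $D(K)=0$. Knots with $D(K)=2$ are called *almost L-space knots*; they were introduced, with rational coefficients, in [BS2].

**Corollary 3.** *Let $K$ be a 3-braid knot.*

1. *$D(K)=0$ if and only if $K=T_{3,N}$ with $N>0$, or $K=K(k,x^py)$ with $k\ge0$ and $p$ odd.*
2. *$D(K)=2$ if and only if $K=K(k,xy^3)$ or $K=K(k,xyxy)$ with $k\ge0$.*
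3. *For each $d$, only finitely many words $w$ satisfy $0<D(K(k,w))\le d$ for some $k\ge0$.*

Part (1), applied to $K$ and its mirror, recovers the theorem of Lee and Vafaee in a sharp form. The final list in the arXiv version of [LV] allows all $k\in\mathbb Z$, but the restriction on $k$ is necessary. For example, $K(-1,x^3y)$ has Alexander polynomial $2t-3+2t^{-1}$, so it has no nontrivial L-space surgery.

Let $J_n$ be $T_{2,2n+1}$ for $n\ge0$, and the mirror of $J_{-n}$ for $n<0$. Two knots are *stably equivalent* if their complexes $CFK^\infty$ agree up to acyclic summands [Ho].

**Corollary 4.** *The knot $K$ of Theorem 2 is stably equivalent to $T_{3,3k-2}\#J_n$. Hence corresponding nonzero surgeries on these two knots have the same $d$-invariants, and*
$$\Upsilon_K(t)=-nt-(k-1)\min(3t,2)\qquad(0\le t\le1).$$

The main new tool is Proposition 6. It shows that an upper bound on the diagonals of $\widehat{HFK}$, together with bounds on $\Upsilon(2/3)$ and $\Upsilon(1)$, determines the entire complex up to squares. For 3-braids we get the bound on diagonals from a skein induction, of the kind used for Khovanov homology by Lowrance [Lo].

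## 2. Conventions and model complexes

Let $R=\mathbb F[U,V]$. The knot Floer complex $C=CFK(K)$ [OS2] is a finitely generated free $R$-complex with Maslov grading $M$ and Alexander grading $A$. The $(M,A)$-degrees of $U$, $V$ and $\partial$ are $(-2,-1)$, $(0,1)$ and $(-1,0)$. Each of the three therefore raises $\delta=A-M$ by one.

We use the reduced model, in which $\partial C\subset (U,V)C$ and $C/(U,V)C=\widehat{HFK}(K)$. It is unique up to isomorphism. It is *symmetric*: it is isomorphic to the complex obtained by exchanging $U$ and $V$, negating $A$, and keeping $\delta$.

For any $R$-complex $B$, write $B^\circ=B/(V-1)B$. This is an $M$-graded complex over $\mathbb F[U]$. For a knot,
$$H(C^\circ)=\mathbb F[U]\,\xi,\qquad M(\xi)=0.$$

A **square** is a complex with homogeneous basis $c_0,\dots,c_3$ and
$$\partial c_0=Uc_1+Vc_2,\qquad \partial c_1=Vc_3,\qquad \partial c_2=Uc_3,\qquad\partial c_3=0.$$
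Its generators have a common $\delta$-grading. Its *centre* is $A(c_0)=A(c_3)$.

### The complex $X_{k,n}$

Let $k\ge1$ and $n\in\mathbb Z$, and put $m=n+3k-2$. The generators are $z_j$ for $|j|\le|n|$, and $a_\ell,b_\ell,a'_\ell,b'_\ell$ for $1\le\ell<k$. Their gradings are
$$A(z_j)=j,\qquad \delta(z_j)=m-k,$$
$$A(a_\ell)=m+2-3\ell,\qquad A(b_\ell)=m+1-3\ell,\qquad \delta(a_\ell)=\delta(b_\ell)=m-\ell .$$
A primed generator has the same $\delta$ as its unprimed partner and the opposite $A$. Set $a_k=z_n$ and $a_k'=z_{-n}$, and set $z_j=0$ for $|j|>|n|$.

If $n\ge0$, put
$$\partial z_j=Uz_{j+1}+Vz_{j-1}\quad(|j|\le |n|,\ j\not\equiv n \bmod 2),\qquad \partial b_\ell=Ua_\ell+V^2a_{\ell+1}.$$
If $n<0$, write $i=k-\ell$ and put
$$\partial z_j=Uz_{j+1}+Vz_{j-1}\quad(|j|\le |n|,\ j\equiv n\bmod 2),$$
$$\partial b_\ell=Ua_\ell+V^2a_{\ell+1}+UV^iz_{n+2i},\qquad \partial a_\ell=UV^iz_{n+2i+1}.$$
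In both cases, the formulas for primed generators are obtained by priming the $a$'s and $b$'s and exchanging $U\leftrightarrow V$ and $z_j\leftrightarrow z_{-j}$. All remaining generators are cycles. Substitution gives $\partial^2=0$.

Let $Z_n$ be the subcomplex spanned by the $z_j$. Up to a shift in $\delta$, it is $CFK(J_n)$. For $n\ge0$, the complex $X_{k,n}$ is the staircase with step lengths $(1,2)^{k-1},1^{2n},(2,1)^{k-1}$.

### Euler characteristics

Put $[3]=t+1+t^{-1}$ and $\zeta_n=\sum_{|j|\le|n|}(-1)^{j-n}t^j$. The identity $[3](t^{c+1}-t^c)=t^{c+2}-t^{c-1}$ and a telescoping sum give
$$[3]\,\chi(X_{k,n})=t^m+t^{-m}-t^{n+1}-t^{-n-1}+[3]\zeta_n. \tag{1}$$

Let $\psi$ be the reduced Burau representation:
$$\psi(x)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad \psi(y)=\begin{pmatrix}1&0\\1&-t^{-1}\end{pmatrix},\qquad\psi(\Omega)=t^3I.$$
If a 3-braid $\beta$ of exponent sum $2m$ closes to a knot $K$, then (see [Jo])
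$$[3]\,\Delta_K(t)=t^m+t^{-m}-t^{-m}\operatorname{tr}\psi(\beta). \tag{2}$$
For $\beta=\Omega^kw$ and $n=(p-q)/2+2$, the two meanings of $m$ agree.

The knot $K(k,xy)$ is the closure of $\sigma_1^2(\sigma_2\sigma_1)^{3k-1}$. For $k\ge1$ it has a positive L-space surgery [Va], as does $T_{3,3k-2}$. The complex of such a knot is the staircase determined by its Alexander polynomial [OS3]. For these two knots, $t^{-m}\operatorname{tr}\psi(\beta)$ equals $1-t-t^{-1}$ and $-1$ respectively. Comparing (1) and (2) gives
$$CFK(K(k,xy))\cong X_{k,2},\qquad CFK(T_{3,3k-2})\cong X_{k,0}. \tag{3}$$

## 3. A rigidity result

### Complexes on one diagonal

A **zigzag** has basis $e_j$, indexed by a finite interval of integers, with $A(e_j)=j$. For $j$ of one parity, $\partial e_j=Ue_{j+1}+Ve_{j-1}$, with terms outside the interval omitted. The other $e_j$ are cycles. There are three kinds of zigzag $Z$.

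- *Odd rank.* Then $H(Z^\circ)\cong\mathbb F[U]$. For $Z=Z_n$, the generator has degree $M(z_n)$.
- *Type $U$:* rank $2r$, with $r$ arrows labelled $U$. Then $H(Z^\circ)\cong\mathbb F[U]/U^r$.
- *Type $V$:* rank $2r$, with $r$ arrows labelled $V$. Then $H(Z^\circ)=0$.

For a square $S$ we have $H(S^\circ)=0$. Exchanging $U$ and $V$ exchanges types $U$ and $V$.

The following algebraic fact is standard; compare [Pe].

**Lemma 5.** *A finitely generated free bigraded complex with a basis in one $\delta$-grading is a direct sum of squares and zigzags. The summands are unique up to isomorphism and order.*

*Proof.* Write the complex as $R\otimes H$, with $\partial=Ud_U+Vd_V$. Then $H$ is an $A$-graded module over the self-injective algebra $\mathbb F[d_U,d_V]/(d_U^2,d_V^2)$. A homogeneous element $h$ with $d_Ud_Vh\ne0$ generates a free submodule. This splits off and gives a square.

We may therefore assume $d_Ud_V=0$. Let $H'=\operatorname{im}d_U+\operatorname{im}d_V$, and choose a graded complement $H''$. Both operators vanish on $H'$, and they map the degree $j$ part of $H''$ to the degree $j\pm1$ parts of $H'$. This is a representation of two disjoint quivers of type A. By Gabriel's theorem it is a sum of interval representations, which are the zigzags. Uniqueness is the Krull–Schmidt theorem. ∎

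### Levels

Fix a knot $K$ and an integer $m$, and let $C=CFK(K)$. The *level* of a homogeneous element is $m-\delta$. Thus $U$, $V$ and $\partial$ each lower the level by one.

Let $C_{\ge\ell}$ be the submodule generated by the homogeneous elements of level at least $\ell$. It is spanned by the basis elements of those levels, and it is a subcomplex because $C$ is reduced. Put
$$C_{>\ell}=C_{\ge\ell+1},\qquad C_{\le\ell}=C/C_{>\ell},\qquad C_\ell=C_{\ge\ell}/C_{>\ell}.$$
All these complexes are symmetric. Lemma 5 applies to the *layer* $C_\ell$, whose rank is the dimension of $\widehat{HFK}(K)$ in grading $\delta=m-\ell$.

**Proposition 6.** *Let $K$ be any knot, and let $k\ge1$ and $m$ be integers. Suppose that:*

- **(a)** *$C_\ell=0$ unless $1\le\ell\le k$, and for each $\ell<k$ the zigzag summands of $C_\ell$ have total rank at most $4$;*
- **(b)** *$\Upsilon_K(2/3)\le-\frac23(m-1)$;*
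- **(c)** *$\Upsilon_K(1)\ge k-m$.*

*Then $C$ is the direct sum of $X_{k,n}$ and squares, where $n=m+2-3k$.*

*Proof.* Let $\xi_\ell$ be the image of $\xi$ in $H(C^\circ_{\le\ell})$.

**Step 1: consequences of (b) and (c).** We claim that
$$\xi_\ell\text{ is $U$-torsion}\quad\text{and}\quad U^{\ell-1}\xi_\ell\ne0\qquad(1\le\ell<k). \tag{4}$$

The Maslov degree zero part of $CFK^\infty=U^{-1}C^\circ$ has basis $U^{-i}g$, where $g$ runs over the basis elements of $C$ with $M(g)=-2i$. Such a term has filtration $(i,j)$ with $j=A(g)+i$. Hence $i+j=m-\operatorname{level}(g)$.

By Livingston's description of $\Upsilon$ [Li],
$$-\tfrac12\Upsilon_K(t)=\min_z\max\big((1-\tfrac t2)i+\tfrac t2j\big).$$
Here $z$ runs over the degree zero cycles in $U^{-1}C^\circ$ representing $\xi$, and the maximum is over the terms of $z$. In particular,
$$-\Upsilon_K(1)=\min_z\max\big(m-\operatorname{level}(g)\big),$$
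$$-\tfrac32\Upsilon_K(\tfrac23)=\min_z\max\big(i+m-\operatorname{level}(g)\big).$$

By (c), some $z$ lies in $U^{-1}C^\circ_{\ge k}$. So for $\ell<k$, the class $\xi_\ell$ vanishes after inverting $U$, and it is torsion.

Suppose $U^{\ell-1}\xi_\ell=0$. Then $U^{\ell-1}\xi$ is represented by a homogeneous cycle in $C^\circ_{>\ell}$. Multiplying by $U^{1-\ell}$ gives a cycle $z$ whose terms all have $i\le\ell-1$ and $\operatorname{level}(g)\ge\ell+1$. Then $-\frac32\Upsilon_K(\frac23)\le m-2$, contradicting (b). This proves (4).

**Step 2: the layers with $\ell<k$.** We prove two statements by induction on $\ell$, for $1\le\ell<k$.

- The zigzag summands of $C_\ell$ are $\langle \partial b_\ell=Ua_\ell\rangle$ and $\langle \partial b'_\ell=Va'_\ell\rangle$, graded as in $X_{k,n}$.
- $H(C^\circ_{\le\ell})\cong\mathbb F[U]/U^\ell$, generated by $\xi_\ell$.

The second statement holds trivially for $\ell=0$, which starts the induction. Consider the exact sequence
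$$H(C^\circ_{\le\ell-1})\to H(C^\circ_\ell)\to H(C^\circ_{\le\ell})\to H(C^\circ_{\le\ell-1}).$$
The nonzero class $U^{\ell-1}\xi_\ell$ maps to zero on the right. So it is the image of a nonzero class $\eta\in H(C^\circ_\ell)$ of degree $2-2\ell$. By (4), some $U^N\eta$ maps to zero, and hence comes from the torsion module on the left. Therefore $\eta$ is torsion.

It follows that $C_\ell$ has a summand of type $U$. By symmetry it also has one of type $V$, with the opposite Alexander gradings. By (a), both have rank two and there are no other zigzags. Name their generators $a_\ell,b_\ell$ and $a'_\ell,b'_\ell$.

Now $H(C_\ell^\circ)$ is one-dimensional and spanned by $a_\ell$. So $M(a_\ell)=2-2\ell$, and $A(a_\ell)=m+2-3\ell$ as required. The exact sequence gives $\dim H(C^\circ_{\le\ell})\le\ell$. Together with (4), this proves the second statement.

**Step 3: the last layer.** By Step 2, the map $H(C^\circ)\to H(C^\circ_{\le\ell-1})$ is onto for $1\le\ell\le k$. Hence
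$$H(C^\circ_{\ge\ell})\cong U^{\ell-1}\mathbb F[U]\,\xi\qquad(1\le\ell\le k). \tag{5}$$

Take $\ell=k$. Then $C_k$ has exactly one odd zigzag and no zigzag of type $U$. By symmetry it has none of type $V$, and the odd zigzag is $Z_{n'}$ for some integer $n'$. By (5), $M(z_{n'})=2-2k$. Therefore $n'=(2-2k)+(m-k)=n$.

**Step 4: differentials between layers.** Write $X=X_{k,n}$. We show by descending induction that $C_{\ge\ell}$ is the direct sum of $X_{\ge\ell}$ and squares. Step 3 is the case $\ell=k$.

Let $\ell<k$, and identify $B=C_{>\ell}$ with the sum of $X_{>\ell}$ and squares. Lift a basis adapted to the decomposition of $C_\ell$ to homogeneous elements of $C_{\ge\ell}$. The differential of each lift is given by its formula in $C_\ell$, plus an element of $B$ of level $\ell-1$. Any such element lies in $(U,V)^2B$. We will change the lifts only by homogeneous elements of $B$, treating each summand of $C_\ell$ separately.

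*A square.* We have $\partial c_0=Uc_1+Vc_2+\beta$ with $\beta\in(U,V)B$. Absorb $\beta$ into $c_1$ and $c_2$. Then write $\partial c_1=Vc_3+\beta_1$ and $\partial c_2=Uc_3+\beta_2$. The equation $\partial^2c_0=0$ gives $U\beta_1=V\beta_2$. So $\beta_1=V\gamma$ and $\beta_2=U\gamma$ for some $\gamma\in B$. Replace $c_3$ by $c_3+\gamma$. Now $\partial^2c_1=0$ forces $\partial c_3=0$, and the square splits off.

*The pair $a_\ell,b_\ell$.* Write
$$\partial b_\ell=Ua_\ell+\beta,\qquad \partial a_\ell=\alpha,\qquad \alpha,\beta\in B.$$
Then $U\alpha=\partial\beta$. So $\beta$ determines $\alpha$, and $\beta$ is a cycle in $B/UB$. Replacing $b_\ell$ and $a_\ell$ by $b_\ell+\gamma$ and $a_\ell+\gamma'$ changes $\beta$ by $\partial\gamma+U\gamma'$. We may therefore replace $\beta$ by any homogeneous representative of its class in $H(B/UB)$.

Set $U=0$ in the formulas of Section 2. They show that $H(B/UB)$ is the direct sum of:

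- the free module $\mathbb F[V]\,a_{\ell+1}$;
- copies of $\mathbb F[V]/V$ generated in levels at least $\ell+1$;
- copies of $\mathbb F[V]/V^2$ generated by the $a_j$ with $j\ge\ell+2$.

Its part in level $\ell-1$ is thus spanned by $V^2a_{\ell+1}$.

If $[\beta]=0$, we can arrange $\beta=\alpha=0$. Then $\langle\partial b_\ell=Ua_\ell\rangle$ is a direct summand of $C_{\ge\ell}$, so $H(C^\circ_{\ge\ell})$ has torsion. This contradicts (5). Hence $[\beta]=[V^2a_{\ell+1}]$. We can then give $\beta$ its value in $X$, and this forces $\alpha$ to have its value in $X$.

*The pair $a'_\ell,b'_\ell$.* Both $C_{\ge\ell}$ and $X_{>\ell}$ are symmetric, so the same argument applies with $U$ and $V$ exchanged.

This completes the induction. The case $\ell=1$ is the proposition. ∎

## 4. Proof of Theorem 2

For an oriented link $L$ with $|L|$ components, normalize the $\delta$-grading as in [MO], so that non-split alternating links are supported in $\delta=-\sigma(L)/2$. For a diagram $\Gamma$ of $L$ with $n_+(\Gamma)$ positive crossings, put
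$$h(\Gamma,d)=2^{1-|L|}\dim\widehat{HFK}_{\delta=d+n_+(\Gamma)/2}(L).$$
At a crossing, let $\Gamma_0$ and $\Gamma_1$ be the two smoothings, labelled as in Khovanov homology. Thus the oriented smoothing is $\Gamma_0$ at a positive crossing and $\Gamma_1$ at a negative one. The other smoothing may be given any orientation.

We use two known facts.

**Skein inequality.** Manolescu's unoriented skein exact triangle [Ma], in its $\delta$-graded form [MO, Wo], gives
$$h(\Gamma,d)\le h(\Gamma_0,d)+h(\Gamma_1,d+\tfrac12). \tag{6}$$
The factor $2^{1-|L|}$ accounts for the two-dimensional tensor factors in that triangle, which have $\delta$-degree zero.

**Alternating diagrams.** Let $\Gamma$ be a connected alternating diagram whose all-$0$ smoothing has $\kappa$ circles. Then $\sigma=\kappa-n_+(\Gamma)-1$. This is proved in [Le] for reduced diagrams, and removing a nugatory crossing changes neither side. Since alternating links are supported in $\delta=-\sigma/2$ [OS1, MO],
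$$h(\Gamma,d)=0\quad\text{unless}\quad d=(1-\kappa)/2. \tag{7}$$

Fix $k\ge1$. Let $w$ be any word containing both letters; its closure may be a link. Let $\Gamma(w)$ be the closed braid diagram of $\Omega^kw$, and put
$$\rho_\ell(w)=h(\Gamma(w),-q/2-\ell).$$
Here $n_+=6k+p$. So if $K(k,w)$ is a knot and $m=3k+(p-q)/2$, then $\rho_\ell(w)$ is the rank of $C_\ell$.

**Lemma 7.** *Suppose $w'$ is obtained from $w$ by deleting one letter, and still contains both letters. Then $\rho_\ell(w)\le\rho_\ell(w')$ for all $\ell\ne k$.*

*Proof.* As $\Omega$ is central, we may rotate $w$ so that the deleted letter is next to $\Omega^k$. The oriented smoothing of this crossing is $\Gamma(w')$. Call the other smoothing $E$. In $E$ the crossing is replaced by a cap and a cup.

Pulling the cap through the full twists shows that $E$ represents the same link as the diagram $E'$ obtained by omitting $\Omega^k$. The diagram $E'$ is a smoothing of the connected alternating closure of $w$, so it is alternating. It is connected, because only the oriented smoothing of a nugatory crossing can disconnect a diagram.

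Orient $E$ and $E'$ compatibly. The two strands of $\Omega^k$ joined by the cap are antiparallel. So exactly one of the three pairs of strands is parallel, and $n_+(E)=n_+(E')+2k$. If the all-$0$ smoothing of $E'$ has $\kappa$ circles, then (7) gives
$$h(E,d)=0\quad\text{unless}\quad d=(1-\kappa)/2-k.$$
The all-$0$ smoothing erases each $x$ and replaces each $y$ by a cap and a cup on strands 2 and 3. Hence $\kappa=q$ if the deleted letter is $x$, and $\kappa=q+1$ if it is $y$.

If the deleted letter is $x$, then (6) reads
$$\rho_\ell(w)\le\rho_\ell(w')+h\big(E,\tfrac{1-q}2-\ell\big).$$
If it is $y$, then (6) reads
$$\rho_\ell(w)\le h\big(E,-\tfrac q2-\ell\big)+\rho_\ell(w').$$
In both cases the term involving $E$ vanishes for $\ell\ne k$. ∎

Now let $K=K(k,w)$ be a knot, and let $m=3k+(p-q)/2$. We check the hypotheses of Proposition 6.

**(a)** Delete letters until $w$ becomes $xy$, up to rotation. By Lemma 7 and (3), the layer $C_\ell$ vanishes unless $1\le\ell\le k$, and it has rank at most $4$ for $\ell<k$.

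**(b)** This bound is of the kind proved in [FK]; we include the argument. By inserting $2N-2m$ positive generators, we can turn $\Omega^kw$ into $(\sigma_1\sigma_2)^N$ for a large $N$ prime to $3$. To do so, first cancel the negative letters and then fill in the resulting positive word. Each insertion is a saddle move, so we get a cobordism of genus $N-m$ from $K$ to $T_{3,N}$.

By [OSS], a genus $g$ cobordism changes $\Upsilon(t)$ by at most $tg$ for $t\le1$. Also $\Upsilon_{T_{3,N}}(2/3)=-\frac23(N-1)$; see [Tr, §2]. Therefore
$$\Upsilon_K(\tfrac23)\le-\tfrac23(N-1)+\tfrac23(N-m)=-\tfrac23(m-1).$$

**(c)** Truöl's theorem [Tr, Theorem 1.1], after conjugating to interchange $\sigma_1$ and $\sigma_2$, states that
$$\Upsilon_K(1)=(q-p)/2-2k=k-m.$$

So $CFK(K)$ is the direct sum of $X_{k,n}$ and squares. Each layer with $\ell<k$ has rank at most $4$, and $X_{k,n}$ already contributes $4$. Hence all the squares have level $k$, that is, $\delta=2k+(p-q)/2$.

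Let $s_j$ be the number of squares with centre $j$. Each has Euler characteristic $(-1)^{j-n}t^j(2-t-t^{-1})$. Subtracting (1) from (2) gives
$$\sum_j(-1)^{j-n}s_jt^j=\frac{t^{n+1}+t^{-n-1}-[3]\zeta_n-t^{2-n}\operatorname{tr}\psi(w)}{[3]\,(2-t-t^{-1})}. \tag{8}$$
This determines every $s_j$ and does not involve $k$. At $t=-1$ we have $\operatorname{tr}\psi(w)=\theta$, and (8) becomes $4s=\theta+1-2|n|$. The total rank is
$$4(k-1)+2|n|+1+4s=\theta+4k-2.\qquad∎$$

## 5. Surgeries

### Proof of Theorem 1

For every knot $K$, the rational surgery formula [OS4], in the form given in [BS1, §10], says
$$\dim\widehat{HF}(S^3_{u/v}(K))=|u-v\nu|+v\big(\nu+D(K)\big),\qquad \nu=2\tau(K)-\varepsilon(K). \tag{9}$$
This $\nu$ is usually written $\hat\nu$. Applying (9) to large negative slopes shows that the mirror $\bar K$ satisfies
$$D(\bar K)=D(K)+2\nu(K). \tag{10}$$

The large surgery formula [OS2] gives
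$$D(K)=\sum_{i\in\mathbb Z}\big(\dim H(\hat A_i)-1\big),$$
where $\hat A_i$ is the part of $C/UVC$ in Alexander grading $i$. The complex $\hat A_i$ has one basis element for each generator $g$ of $C$. An arrow from $g$ labelled by a power of $U$ survives exactly when $A(g)\ge i$. An arrow labelled by a power of $V$ survives exactly when $A(g)\le i$. Mixed arrows vanish. We compute the contribution of each summand to $D$.

*Squares.* A square has two-dimensional homology when $i$ is its centre, and is acyclic otherwise. It contributes $2$.

*The complex $X_{k,n}$ with $n\ge0$.* This is a staircase, so each $H(\hat A_i)$ is one-dimensional. It contributes $0$.

*The complex $X_{k,n}$ with $n<0$.* In $\hat A_i$, the generator $b_\ell$ maps to $a_\ell$, to $a_\ell+a_{\ell+1}$, or to $a_{\ell+1}$, according as $A(b_\ell)$ is greater than, equal to, or less than $i$. Since $A(b_\ell)$ strictly decreases with $\ell$, these images are independent. The same holds for the $b'_\ell$. The images of the $b_\ell$, of the $b'_\ell$, and of the $z_j$ involve three disjoint sets of generators.

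Passing from $Z_n$ to $X_{k,n}$ therefore adds $4(k-1)$ generators and raises the rank of the differential by $2(k-1)$. So $\dim H(\hat A_i)$ is unchanged. The contribution is $D(J_n)$, which equals $4|n|-2$ by (10).

For $k\ge1$, Theorem 2 now gives
$$D=\begin{cases}2s=G/2,& q-p\le4,\\ 2s+4|n|-2=G/2+q-p-6,& q-p\ge6.\end{cases}$$
The vertical homology is generated by $a_1$, so $\tau=A(a_1)=m-1$. If $k\ge2$, then $a_1$ is the target of the horizontal arrow from $b_1$, so $\varepsilon=1$. If $k=1$, then $\varepsilon=\operatorname{sgn}n$. These give the stated values of $\nu$.

For $k=0$ the knot is alternating. Its signature is $q-p$ by the formula preceding (7), and its determinant is $\theta-2$ by (2). By [OS1, Pe], its complex is the sum of $Z_{(p-q)/2}$ and $(\theta-3-|p-q|)/4$ squares. The same count gives the first row of the table. ∎

### Proof of Corollary 3

Write each of the matrices for $x$ and $y$ as the identity plus a matrix unit, and expand the trace. This gives $\theta=2+pq+\theta'$, where $\theta'\geq 0$ counts the alternating subsequences of $w$ of even length at least four. Hence
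$$G=(p+1)(q-1)+\theta'.$$

First let $k\ge0$. Theorem 1 gives
$$2D\ge G\ge(p+1)(q-1).$$
If $q=1$, then $\theta'=0$ and $D=0$. If $q\ge2$, then $D>0$, and the inequality bounds $p$ and $q$ in terms of $D$. This proves part (3).

If $q\ge2$ and $D\le2$, then $p\equiv q \pmod 2$ forces $(p,q)=(1,3)$ or $(2,2)$. The word $x^2y^2$ does not give a knot. So up to rotation, $w$ is $xy^3$ or $xyxy$. Both words have $G=4$ and $D=2$ for every $k\ge0$.

Next consider knots with $k<0$. Such a knot is the mirror $\bar K$ of a knot $K=K(k',w)$ with $k'\ge1$. We claim that $D(\bar K)\ge4$.

- Suppose $n\le0$. Then $4s=\theta+5+p-q\ge pq+7+p-q\ge8$. The dual of a square is a square, so $D(\bar K)\ge2s\ge4$.
- Suppose $n\ge1$. Then $\nu(K)=2n+6k'-7$, which is at least $3$ unless $k'=n=1$. In that remaining case $\nu(K)=1$ and $q=p+2\ge3$, so $D(K)\ge2$. Either way (10) gives $D(\bar K)\ge4$.

Finally, $D(T_{3,N})=0$ for $N>0$, and (10) gives $D(T_{3,-N})=4N-6$ for $N\ge2$. The latter equals $2$ only for the left-handed trefoil, which is $K(0,xy^3)$. The knot $T_{3,-1}$ is the unknot $T_{3,1}$. This proves parts (1) and (2). ∎

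## 6. Proof of Corollary 4

Let $J=T_{3,3k-2}\#J_n$ and $m=n+3k-2$. By (3) and the Künneth formula [OS2],
$$CFK(J)=X_{k,0}\otimes CFK(J_n).$$
Its layer of level $\ell$ is $(X_{k,0})_\ell\otimes CFK(J_n)$, which vanishes unless $1\le\ell\le k$.

We have $CFK(J_n)^\circ\simeq\mathbb F[U]$. So for $1\le\ell<k$, this layer has one-dimensional homology after setting $V=1$. By Lemma 5 it has no odd zigzag, and exactly one zigzag of type $U$, of rank two. By symmetry it has exactly one of type $V$, also of rank two. Thus hypothesis (a) of Proposition 6 holds.

Additivity of $\Upsilon$ and its values on torus knots [OSS; Tr, §2] give
$$\Upsilon_J(t)=-nt-(k-1)\min(3t,2)\qquad(0\le t\le1).$$
So (b) and (c) hold with equality.

By Proposition 6, $CFK(J)$ is the sum of $X_{k,n}$ and squares. The same is true of $CFK(K)$ by Theorem 2. Squares are acyclic in $CFK^\infty$, so $K$ and $J$ are stably equivalent, as are their mirrors. Stable equivalence preserves $\Upsilon$ and the invariants $V_i$ [Ho], and the $V_i$ determine the $d$-invariants of positive surgeries [NW]. Negative surgeries follow by mirroring. ∎

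## References

[Ba] J. A. Baldwin, *Heegaard Floer homology and genus one, one-boundary component open books*, J. Topol. 1 (2008).

[BS1] J. A. Baldwin and S. Sivek, *Framed instanton homology and concordance*, J. Topol. 14 (2021).

[BS2] J. A. Baldwin and S. Sivek, *Characterizing slopes for $5_2$*, arXiv:2209.09805.

[Ch] Z. Chen, *Second-to-top term of $\widehat{HFK}$ of closed 3-braids*, arXiv:2510.14248.

[FK] P. Feller and D. Krcatovich, *On cobordisms between knots, braid index, and the Upsilon-invariant*, arXiv:1602.02637.

[GMM] H. Goda, H. Matsuda and T. Morifuji, *Knot Floer homology of (1,1)-knots*, Geom. Dedicata 112 (2005).

[Ho] J. Hom, *A survey on Heegaard Floer homology and concordance*, J. Knot Theory Ramifications 26 (2017).

[Jo] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).

[Le] E. S. Lee, *An endomorphism of the Khovanov invariant*, Adv. Math. 197 (2005).

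[Li] C. Livingston, *Notes on the knot concordance invariant Upsilon*, Algebr. Geom. Topol. 17 (2017).

[Lo] A. Lowrance, *The Khovanov width of twisted links and closed 3-braids*, Comment. Math. Helv. 86 (2011).

[LV] C. R. S. Lee and F. Vafaee, *On 3-braids and L-space knots*, arXiv:1911.01289.

[Ma] C. Manolescu, *An unoriented skein exact triangle for knot Floer homology*, Math. Res. Lett. 14 (2007).

[MO] C. Manolescu and P. Ozsváth, *On the Khovanov and knot Floer homologies of quasi-alternating links*, Proc. Gökova Geometry-Topology Conference 2007.

[Mu] K. Murasugi, *On closed 3-braids*, Mem. Amer. Math. Soc. 151 (1974).

[Ni] Y. Ni, *Closed 3-braids are nearly fibred*, arXiv:math/0510243.

[NW] Y. Ni and Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015).

[OS1] P. Ozsváth and Z. Szabó, *Heegaard Floer homology and alternating knots*, Geom. Topol. 7 (2003).

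[OS2] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).

[OS3] P. Ozsváth and Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005).

[OS4] P. Ozsváth and Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011).

[OSS] P. Ozsváth, A. Stipsicz and Z. Szabó, *Concordance homomorphisms from knot Floer homology*, Adv. Math. 315 (2017).

[Pe] I. Petkova, *Cables of thin knots and bordered Heegaard Floer homology*, Quantum Topol. 4 (2013).

[Tr] P. Truöl, *The upsilon invariant at 1 of 3-braid knots*, Algebr. Geom. Topol. 23 (2023); arXiv:2108.03674.

[Va] F. Vafaee, *On the knot Floer homology of twisted torus knots*, Int. Math. Res. Not. (2015).

[Wo] C.-M. M. Wong, *Grid diagrams and Manolescu's unoriented skein exact triangle for knot Floer homology*, Algebr. Geom. Topol. 17 (2017).
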